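\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{enumerate}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\id}{\mathrm{id}}

\title[Foliations with dicritical initial part]{Holomorphic foliations of codimension one with dicritical initial part: realization and classification}
\author{Claude}
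\date{Autonomous unpublished manuscript}
\keywords{Singular holomorphic foliations, unfolding, finite determinacy, centers}

\begin{document}

\begin{abstract}
We classify the germs of holomorphic foliations of codimension one on $(\C^3,0)$ whose initial part is a given dicritical form of arbitrary degree, singular in codimension two. Such a germ amounts to a finite jet together with an unfolding of each singular point of the associated foliation of $\PP^2$, and all compatible data come from a convergent germ. We deduce a necessary and sufficient condition for a cone to be finitely determined, and we compute the moduli created by centers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to construct and classify a class of germs of holomorphic foliations of codimension one on $(\C^3,0)$. Such a germ $\F=\F_\omega$ is given by a holomorphic $1$-form $\omega$, determined up to a unit, which satisfies $\omega\wedge d\omega=0$ and whose zeros have codimension at least two. Since the equation is not linear, few solutions can be written down. The usual ones are pull-backs of plane foliations and foliations given by closed meromorphic forms. We give here a construction by gluing which uses neither, and which produces every germ of the class under study.

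Write $\omega=\omega_\nu+\omega_{\nu+1}+\cdots$, where $\omega_j$ has homogeneous coefficients of degree $j$. The \emph{initial part} $\omega_\nu$ is \emph{dicritical} if $i_R\omega_\nu=0$, where $R$ is the radial vector field. We fix once and for all a dicritical form $\omega_\nu$ with $\nu\ge2$, whose zeros have codimension two. It defines a foliation $\G$ of degree $\nu-1$ on $\PP^2$, and we call $\F_0=\F_{\omega_\nu}$ the \emph{cone} over $\G$. Let $\MM(\omega_\nu)$ be the set of germs with initial part $\omega_\nu$, modulo diffeomorphisms tangent to the identity. The following question is the dicritical case of the second problem at the end of \cite{CLR}.

\medskip
\noindent\textbf{Problem} (Cerveau, Lins Neto, Ravara-Vago). \emph{Describe the moduli space $\MM(\omega_\nu)$.}
\medskip

The known results in arbitrary degree give conditions under which there is only the cone. Camacho and Lins Neto \cite{CL} prove this when $\nu\geq3$ and $d\omega_\nu$ has an isolated zero. In \cite{CLR} it is proved when all singular points of $\G$ have non-nilpotent linear part and none is a \emph{center}, that is, a point with a Morse first integral. Molinuevo and Quallbrunn \cite{MQ} obtain it, in any dimension, when all first order unfoldings of $\omega_\nu$ in the sense of Suwa \cite{Su} are trivial; see also \cite{Pe}. In the other direction, \cite{CLR} gives germs which are not cones for some forms $\omega_3$ with a center. These examples are built from closed forms. For $\nu=3$ a center always comes with a closed form, by Dulac's theorem \cite{Du,CLR}, but this fails in higher degree.

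To state our results, blow up the origin by $\pi:M\to\C^3$ and let $E\simeq\PP^2$ be the exceptional divisor. Choose local coordinates $(x,y,t)$ with $E=\{t=0\}$. A germ with initial part $\omega_\nu$ lifts to a foliation given by
\begin{equation}\label{lift}
\Omega=A\,dx+B\,dy+C\,dt,
\end{equation}
whose restriction $A_0\,dx+B_0\,dy$ to $E$ defines $\G$ and has isolated zeros. Any germ of foliation of this kind at a point $m\in E$ is called an \emph{unfolding} at $m$. For $k\geq1$ let $\D_k$ be the sheaf of germs of diffeomorphisms of $M$ of the form
\[(x+O(t^k),\ y+O(t^k),\ t+O(t^{k+1})).\]
Its global sections are the lifts of the diffeomorphisms $\id+O(|z|^{k+1})$ of $(\C^3,0)$. Two forms of type \eqref{lift}, integrable or not, are \emph{$k$-close} if, after multiplying one of them by a unit, their coefficients $A$, $B$ and $tC$ agree modulo $t^k$.

\begin{main}\label{A}
Let $k\ge1$.
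\begin{enumerate}[$(1)$]
\item Suppose $k\ge\nu-4$. Let $\eta=\omega_\nu+\cdots+\omega_{\nu+k-1}$ be a polynomial form with $\eta\wedge d\eta=O(|z|^{2\nu+k-1})$. At each singular point $m$ of $\G$ choose an unfolding $\U_m$ which is $k$-close to the lift of $\eta$. Then there is a convergent integrable form $\omega=\eta+O(|z|^{\nu+k})$ whose unfolding at each $m$ is $\D_k$-conjugate to $\U_m$.
\item Suppose $k\ge2\nu-3$. If two germs with initial part $\omega_\nu$ have $\D_k$-conjugate unfoldings at every singular point of $\G$, then they are conjugate by a convergent diffeomorphism $\id+O(|z|^{k+1})$.
\end{enumerate}
\end{main}

No hypothesis is made on the singular points of $\G$. For $k=2\nu-3$, Theorem \ref{A} identifies $\MM(\omega_\nu)$ with the set of compatible data
\[\bigl(\text{a jet }\eta\text{ up to a unit; one }\D_k\text{-class of unfoldings at each singular point}\bigr),\]
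modulo the finite dimensional group of $k$-jets of diffeomorphisms tangent to the identity. For $\nu\le5$ one may take $k=1$ in point (1), and the unfoldings are then completely arbitrary. The bound $\nu-4$ is optimal (Proposition \ref{sharp}).

The next theorem makes this answer explicit. An unfolding is \emph{trivial} if it is tangent to a vector field transverse to $E$. A singular point is \emph{rigid} if all its unfoldings are trivial. It is a \emph{ramified pull-back} if $\G$ is defined there by a form $\Psi^*\alpha$ with an isolated zero, where $\alpha$ is a holomorphic form on $(\C^2,0)$ and $\Psi$ is a non-invertible map germ. A germ $\F_\omega$ is \emph{finitely determined} if every integrable form with the same $l$-jet as $\omega$ defines a conjugate foliation, for some $l$.

Finally, fix a linear form $t$ which vanishes at no center, and at each center $m$ a Morse first integral $f_m$ of $\G$ with $f_m(m)=0$. This function extends to a first integral of $\F$ near $m$, whose critical value on the level surfaces of $t$ is a convergent series $c_m(t)$. The \emph{radial maps} $z\mapsto u(z)z$, $u(0)=1$, reparametrize the lines of $\C^3$ lying over the centers, and so act on the families $(c_m)$.

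\begin{main}\label{B}
\begin{enumerate}[$(1)$]
\item The following are equivalent: every germ with initial part $\omega_\nu$ is conjugate to the cone; the cone is finitely determined; all singular points of $\G$ are rigid.
\item A singular point with non-zero linear part is rigid if and only if it is not a ramified pull-back. If the linear part is not nilpotent, it is rigid if and only if it is not a center.
\end{enumerate}
Assume moreover that all singular points of $\G$ have non-nilpotent linear part.
\begin{enumerate}[$(1)$]\setcounter{enumi}{2}
\item A germ with initial part $\omega_\nu$ is finitely determined if and only if $c_m\not\equiv0$ for every center $m$.
\item The classes in $\MM(\omega_\nu)$ of the forms $\omega_\nu+O(|z|^{3\nu-3})$ are in bijection with the families $(c_m)$ of elements of $t^{2\nu-3}\C\{t\}$, modulo radial maps.
\item If $\G$ has exactly one center, then $\MM(\omega_\nu)$ consists of the cone and of one copy of $\C^*$ for each integer $k\ge\max(1,\nu-4)$.
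\end{enumerate}
\end{main}

In point (1), the sufficiency of rigidity is essentially contained in \cite{CLR}; its necessity is new. Thus every center produces germs which are not cones, whether or not $\G$ has a global first integral of some kind. Point (2) follows from results of Kupka, Cerveau--Mattei and Loray, and is included to make (1) explicit. Point (3) confirms the finite determinacy of certain examples, which was expected in \cite{CLR}.

To any finite order, Theorem \ref{A} is a matter of coherent cohomology on $\PP^2$; obstruction groups of this type are familiar in extension problems, see for instance \cite{PV}. The difficulty is convergence. Gluing foliated charts along a surface imposes a nonlinear cocycle condition on triple overlaps. We remove it by fixing a projection to $\C^2$. The gluing maps then become unique, and the whole problem is reduced to a scalar equation on annuli of a polar curve. The idea of regluing a foliation around its tangencies with a fibration comes from Loray's preparation theorem \cite{Lo}. In dimension two, invariants carried by curves of tangency are studied in \cite{Mi,JOV}.

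\section{Notation, definitions and reminders}

All objects on $M$ are germs along $E$ or along open subsets of $E$. Let $I$ be the ideal of $E$, so that $I^k/I^{k+1}=\OO(k)$, and let $\X$ be the sheaf of vector fields tangent to $E$. The group $\D_k$ is normal in $\D_1$, and $\D_k/\D_{k+1}=I^k\X/I^{k+1}\X$. We call the class of an element of $\D_k$ in this quotient its \emph{leading term}. The global sections of the quotient are the homogeneous vector fields of degree $k+1$.

In a chart where $\pi=(tx,ty,t)$, the lift of $\omega$ is $\Omega=t^{-\nu-1}\pi^*\omega$, and $C=t^{-\nu-2}\pi^*(i_R\omega)$. Conversely, an unfolding defined along all of $E$ descends to a germ on $(\C^3,0)$ by the theorems of Cartan and Hartogs. Its initial part is dicritical, has zeros of codimension two and defines $\G$, so it is a constant multiple of $\omega_\nu$. We call these germs \emph{global unfoldings}.

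At a regular point of $\G$ every unfolding is trivial, and each local first integral $f_0$ of $\G$ extends to a unique first integral of the unfolding. In general an unfolding is trivial if and only if $C\in(A,B)$. Since $A_0,B_0$ have no common factor, $t$ is not a zero divisor modulo $(A,B)$.

We write $\equiv_k$ for $k$-closeness. It is equivalent to
\[\Omega\wedge\Omega'\in I^k\Omega^2_M(\log E).\]
This follows by induction on the order, because a form with zeros of codimension two divides every form proportional to it. In particular, on a connected open set it suffices to check $k$-closeness near one point. The same induction shows that the lifts of $\omega$ and $\omega'$ are $k$-close if and only if $\omega'=u\omega+O(|z|^{\nu+k})$ for a unit $u$.

At a regular point, two unfoldings are $k$-close if and only if the first integrals $f,f'$ extending the same submersion $f_0$ agree modulo $t^k$. Indeed, if $f'=f+t^jh$ with $j\geq1$ and $h|_E\not\equiv0$, then $df\wedge df'$ has the non-zero leading term $t^jdf_0\wedge(dh+jh\,dt/t)$. Note also that $\varphi^*\F\equiv_k\F$ for $\varphi\in\D_k$.

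\begin{lemma}\label{triv}
Two trivial unfoldings at $m$ which are $k$-close are $\D_k$-conjugate.
\end{lemma}

\begin{proof}
The flow of a field $\partial_t+\cdots$ tangent to the first unfolding gives a $\D_1$-conjugacy with the cone. So we may assume that it is the cone. The second is then given by a form \eqref{lift} with $C=O(t^{k-1})$. Since $C\in(A,B)$ and $t$ is not a zero divisor modulo $(A,B)$, we have $C=t^{k-1}(\alpha A+\beta B)$. The flow of $\partial_t-t^{k-1}(\alpha\partial_x+\beta\partial_y)$ starting from $E$ gives the conjugacy.
\end{proof}

Let $J=(A_0,B_0)\subset\OO_E$ be the ideal of the singular scheme of $\G$.

\begin{lemma}\label{van}
$H^1(E,J(j))=0$ for $j\ge2\nu-3$.
\end{lemma}

\begin{proof}
Twist the exact sequence $0\to\OO(2-\nu)\to T_E\to J(\nu+1)\to0$ by $j-\nu-1$. The group $H^1(T_E(j-\nu-1))$ vanishes unless $j=\nu-2$, and $H^2(\OO(j+1-2\nu))$ vanishes for $j\ge2\nu-3$.
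\end{proof}

We shall use the theorem of Nakano and Fujiki \cite{Na,FN}. It says that a smooth divisor which is a $\PP^2$-bundle, and whose normal bundle is $\OO(-1)$ on the fibers, is the exceptional divisor of the blow-up of a manifold along a submanifold.

\section{A useful lemma and the problem to finite order}

We always refine open covers of $E$ so that no singular point of $\G$ lies in an overlap.

\begin{definition}
A \emph{$k$-family} is a collection of unfoldings $\F_\alpha$ along the open sets $U_\alpha$ of a cover of $E$, which are $k$-close on the overlaps. A global unfolding \emph{realizes} it if its germ at every point of $U_\alpha$ is $\D_k$-conjugate to that of $\F_\alpha$.
\end{definition}

\begin{proposition}\label{improve}
Let $k\ge\max(1,\nu-4)$. After refining the cover and conjugating each member by an element of $\D_k$, a $k$-family becomes a $(k+1)$-family.
\end{proposition}

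\begin{proof}
Near a point of $U_\alpha\cap U_\beta$ let $f_0$ be a submersive first integral of $\G$, with extensions $f_\alpha,f_\beta$. Write $df_0=\rho\,\omega_\nu$, where $\rho$ is a section of $\OO(-\nu-1)$. The class of $f_\beta-f_\alpha$ in $I^k/I^{k+1}$, divided by $\rho$, is a section $h_{\alpha\beta}$ of $\OO(\nu+1+k)$ which does not depend on $f_0$. Since the overlaps contain no singular point, $(h_{\alpha\beta})$ is a cocycle with values in $J(\nu+1+k)$. By Lemma \ref{van}, $h_{\alpha\beta}=h_\beta-h_\alpha$ with $h_\alpha$ a section of this sheaf. After refinement, $h_\alpha=\omega_\nu(\xi_\alpha)$ with $\xi_\alpha$ a section of $I^k\X$. Pulling back $\F_\alpha$ by $\exp(-\xi_\alpha)$ replaces $f_\alpha$ by $f_\alpha-\rho h_\alpha$ modulo $I^{k+1}$, which kills the cocycle.
\end{proof}

For a global unfolding $\F$, let $\T\subset\X$ be the subsheaf of fields tangent to $\F$, and put $\E=\T/I\T$. Let $J_\F\subset\OO_E$ be the ideal equal to $J$ at the points where $\F$ is not trivial and to $\OO_E$ elsewhere. Consider the condition
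\begin{equation}\tag{$H_k$}
H^1(E,J_\F(j))=0\quad\text{for all }j\ge k.
\end{equation}
It always holds for $k\geq2\nu-3$, by Lemma \ref{van}, since $J_\F/J$ has finite support. For the cone it holds with $k=1$.

\begin{lemma}\label{useful}
Condition $(H_k)$ implies $H^1(E,\E(j))=0$ for $j\ge k$.
\end{lemma}

\begin{proof}
As $\T$ is saturated in $\X$, the sheaf $\E$ embeds in $\X|_E$. The projection $\X|_E\to T_E$ has kernel $\OO_E\cdot t\partial_t$. It maps $\E$ onto $T_\G$, because $B\partial_x-A\partial_y\in\T$. This gives an exact sequence
\[0\to\mathfrak a\to\E\to\OO(2-\nu)\to0\]
with $\mathfrak a\subset\OO_E$. The fields $t(A\partial_t-C\partial_x)$ and $t(B\partial_t-C\partial_y)$ show that $J\subset\mathfrak a$. Where $\F$ is trivial, $\T$ contains a field $t(\partial_t+\cdots)$, so $\mathfrak a=\OO_E$. Hence $J_\F\subset\mathfrak a$, with a quotient of finite support, and $H^1(\mathfrak a(j))=0$. Line bundles on $\PP^2$ have no $H^1$, and the lemma follows.
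\end{proof}

\begin{proposition}\label{formal}
Let $\F,\F'$ be global unfoldings, let $1\le k\le K$, and suppose that $\F$ satisfies $(H_k)$. Let $\varphi_\alpha\in\D_k(U_\alpha)$ be such that $\varphi_\alpha^*\F'\equiv_K\F$. Then, after refinement, there are $\Phi\in\D_k(E)$ and automorphisms $\chi_\alpha\in\D_k(U_\alpha)$ of $\F$ with $\Phi^{-1}\varphi_\alpha\chi_\alpha\in\D_K(U_\alpha)$.

In particular $\Phi^*\F'\equiv_K\F$. If the $\varphi_\alpha$ are exact conjugacies, then $\Phi^*\F'$ and $\F$ are locally $\D_K$-conjugate.
\end{proposition}

\begin{proof}
By induction it suffices to gain one order when $k<K$. Let $\xi_\alpha$ be the leading term of $\varphi_\alpha$. On overlaps, corresponding first integrals satisfy $f'\circ\varphi_\alpha\equiv f\equiv f'\circ\varphi_\beta$ modulo $I^{k+1}$. Thus $\xi_\alpha-\xi_\beta$ is annihilated by $\omega_\nu$, and is a section of $\E(k)$. By Lemma \ref{useful} it equals $\zeta_\beta-\zeta_\alpha$, where $\zeta_\alpha$ is a section of $\E(k)$ on $U_\alpha$. After refinement, lift $\zeta_\alpha$ to $I^k\T$ and let $\chi_\alpha$ be its exponential. The $\xi_\alpha+\zeta_\alpha$ glue to a homogeneous vector field $\xi$ of degree $k+1$, and we take $\Phi=\id+\xi$.
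\end{proof}

\section{Critical values along a polar curve}

Since $\G$ has positive degree, its general leaf is not a line. Choose linear coordinates so that $o=[0:0:1]$ is a general point of $E$. Then $o$ is regular for $\G$ and is not a flex of its leaf. By Bertini's theorem the \emph{polar curve}
\[\Gamma=\{\omega_\nu(\partial/\partial z_3)=0\}\]
is reduced. It has degree $\nu$, contains the singular points of $\G$, and is smooth at $o$. It contains no line through $o$, for such a line would be invariant. We arrange that $\{z_2=0\}$ is tangent to $\G$ at $o$, and that $\{z_1=0\}$ is transverse to $\Gamma$ and contains no singular point of $\G$. Put $H=\Gamma\cap\{z_1=0\}$; note that $o\in H$.

In this section and the next, $(s,w,t)=(z_2/z_1,\,z_3/z_1,\,z_1)$. The curves on which $s$ and $t$ are constant are called \emph{vertical}. A \emph{vertical isomorphism} between two unfoldings is a conjugacy in $\D_1$ which preserves the functions $z_1$ and $z_2$.

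Let $\Gamma^\circ\subset\Gamma\setminus H$ be the set of points which are regular for $\G$ and at which $\Gamma$ is smooth with $s$ as a coordinate. Its complement $Q\subset\Gamma$ is finite. Near $\gamma\in\Gamma^\circ$ there is a unique first integral $f_0$ of $\G$ equal to $s$ on $\Gamma$. Along $\Gamma$ it satisfies
\begin{equation}\label{fold}
\partial_wf_0=0,\qquad\partial_w^2f_0\ne0,\qquad\partial_sf_0=1.
\end{equation}
Given an unfolding $\F$ near $\gamma$, let $f$ be the extension of $f_0$. We denote by $c_\F(\gamma,t)$ the critical value of $w\mapsto f(s(\gamma),w,t)$ at the critical point close to $\gamma$. The function $c_\F$ is holomorphic near $\Gamma^\circ\times\{0\}$, wherever $\F$ is defined. Adding to $f$ a function $b(s,t)$ with $b(s,0)=0$ adds $b$ to $c_\F$.

\begin{lemma}\label{vertical}
Near a point of $E\setminus\Gamma$, any two unfoldings $\F,\F'$ are vertically isomorphic. Near a point of $\Gamma^\circ$, they are vertically isomorphic if $c_\F=c_{\F'}$. In both cases the isomorphism is unique, and it belongs to $\D_K$ if $\F\equiv_K\F'$. Moreover, $\F\equiv_K\F'$ implies $c_\F-c_{\F'}=O(t^K)$.
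\end{lemma}

\begin{proof}
We must solve $f'(s,w+O(t),t)=f(s,w,t)$; near $\{z_1=0\}$ exchange $z_1$ and $z_2$. Off $\Gamma$ the implicit function theorem gives a unique solution, which lies in $\D_K$ if $f'-f=O(t^K)$. Near $\Gamma^\circ$ write $f-c_\F=u^2$ and $f'-c_{\F'}=u'^2$, where $u,u'$ are coordinates on the vertical curves which agree for $t=0$. Then solve $u'=u$. Uniqueness and membership in $\D_K$ hold off $\Gamma$, hence everywhere. The last assertion is clear.
\end{proof}

We now modify an unfolding near a point $q\in Q$. At $o$ we use the coordinates $(x,y,\tau)=(z_1/z_3,\,z_2/z_3,\,z_3)$. We say that an unfolding is \emph{normalized} at $o$ if its leaf through $o$ has an equation $y=O(x^2)$. In general this leaf is $y=\alpha(\tau)+x\beta(\tau)+O(x^2)$ with $\alpha(0)=\beta(0)=0$. It is normalized by the global element
\begin{equation}\label{norm}
(z_1,\ z_2+z_3\alpha(z_3)+z_1\beta(z_3),\ z_3)
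\end{equation}
of $\D_1$. This element lies in $\D_K$ if the unfolding is $K$-close to a normalized one.

Fix $K\geq1$ and put $\LL=\OO_\Gamma((K-1)H)\simeq\OO_\Gamma(K-1)$. Choose small disjoint neighborhoods $U_q\subset E$ of the points $q\in Q$ as follows. Let $\sigma$ be $s-s(q)$ if $q\notin H$, $s$ if $q=o$, and $1/s$ otherwise. We require that $\Gamma_q=\Gamma\cap U_q$ be the part of $\Gamma$ near $q$ where $|\sigma|<\varepsilon$, and that its closure meet $Q$ only at $q$. Put $R_q=\Gamma_q\cap\{|\sigma|>\varepsilon/2\}$.

If $q\notin H$, we take for $U_q$ a bidisc in $(s,w)$, in which $\Gamma$ is a branched cover of degree $\mu$ of the $s$-disc. By Weierstrass division, every holomorphic function on $\Gamma_q$ is then uniquely of the form $\sum_{i<\mu}b_i(s)w^i$.

\begin{lemma}\label{modify}
Let $\F$ be an unfolding at $q$, normalized if $q=o$, and let $U_q$ be small enough. To every convergent series $a=\sum_{j\ge K}a_jt^j$ with $a_j\in\LL(\Gamma_q)$ one can associate an unfolding $\F^a$ along $U_q$, locally $\D_K$-conjugate to $\F$ and equal to $\F$ for $a=0$, such that
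\[c_{\F^a}=c_\F+a+N_q(a)\quad\text{on }R_q.\]
Here $N_q=0$ if $q\in H$. If $q\notin H$ and $a=\sum b_i(s,t)w^i$, then $N_q(a)=n(\gamma,t,b(s,t))$, where $n$ is holomorphic near $\overline R_q\times\{0\}\times\{0\}$, $n(\gamma,t,0)=0$ and $\partial_bn(\gamma,0,0)=0$. The construction depends holomorphically on parameters.
\end{lemma}

\begin{proof}
\emph{Case $q\notin H$.} Let $\F^a$ be the pull-back of $\F$ by $(s+\sum b_i(s,t)w^i,\,w,\,t)\in\D_K$. The critical value of $w\mapsto f(s+\sum b_iw^i,w,t)$ is a holomorphic function of $\gamma$, $t$ and the numbers $b_i$. By \eqref{fold}, its derivative with respect to $b_i$ at $t=0$, $b=0$ is $w(\gamma)^i$. This gives the formula.

\emph{Case $q\in H\setminus\{o\}$.} Use the coordinates $(s',w',t')=(z_1/z_2,\,z_3/z_2,\,z_2)$. Let $g$ be the first integral of $\F$ equal to $s'$ on $\Gamma$, and $c'(s',t')$ its vertical critical value. On $R_q$ we have $c_\F=1/c'$. Since $t=s't'$, the function $a$ is holomorphic in $(s',t')$ and divisible by $t'^K$. Let $\F^a$ have the first integral
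\[g-c'+\frac{c'}{1+ac'}.\]
Then $c_{\F^a}=c_\F+a$ and $\F^a\equiv_K\F$, and Lemma \ref{triv} gives the local conjugacies.

\emph{Case $q=o$.} The unfolding has a first integral $g=yu+x^2u'$, where $u,u'$ are units. The field $V=x\partial_x+y\partial_y-\tau\partial_\tau$ is tangent to the vertical curves. We have
\[Vg=yu_1+x^2u_2,\qquad V^2g=yu_3+x^2u_4,\]
where $u_1,u_2,u_3,u_4$ take at $o$ the same values as $u,2u',u,4u'$. Hence $\Sigma=\{Vg=0\}$ is a smooth surface with coordinates $(x,\tau)$, on which $s/x$, $g/x^2$ and $V^2g/x^2$ are units. Off $x=0$ it is the locus of vertical critical points. We regard functions of $(s,t)$ as functions on $\Sigma$.

Write $g|_\Gamma=\ell(s)$, where $\ell$ has a double zero. Then $\ell(c_\F)=g|_\Sigma$, so $c_\F/x$ is a unit on $\Sigma$. Since $t=x\tau$ and the $a_j$ have poles of order at most $K-1$, we have $a\in x\tau^K\OO_\Sigma$. Therefore
\[b=\ell(c_\F+a)-\ell(c_\F)\in x^2\tau^K\OO_\Sigma .\]
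Extend $b$ as a function of $(x,\tau)$. Then $h=(Vb/V^2g)|_\Sigma$ is a holomorphic function of $(x,\tau)$, divisible by $\tau^K$. Let $\F^a$ have the first integral
\[g^a=g+b-h\,Vg.\]
On $\Sigma$ we have $Vg^a=0$ and $g^a=\ell(c_\F+a)$. Thus $c_{\F^a}=c_\F+a$. Finally $g^a-g=O(\tau^K)$, and Lemma \ref{triv} applies again.
\end{proof}

\section{Gluing: proof of Theorem \ref{A}}

\begin{proposition}\label{glue}
If $K\ge\nu-1$, every $K$-family is realized by a global unfolding.
\end{proposition}

\begin{proof}
Transporting the family by \eqref{norm}, we may assume that it has a member which is normalized at $o$. For each $q\in Q$ choose a member $\F_q$ defined at $q$, taking this one for $q=o$. By Lemma \ref{vertical}, the functions $c_{\F_\alpha}$ have a common Taylor polynomial $c^0$ of degree less than $K$ in $t$, with coefficients holomorphic on $\Gamma^\circ$. Put
\[\Gamma_*=\Gamma\setminus\bigcup_q(\Gamma_q\setminus R_q).\]
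We look for convergent series $e$ on $\Gamma_*$ and $a_q$ on $\Gamma_q$, of order at least $K$ in $t$, such that $c^0+e=c_{\F_q^{a_q}}$ on each $R_q$. By Lemma \ref{modify} this reads
\begin{equation}\label{eq}
e-a_q=(c_{\F_q}-c^0)+N_q(a_q)\quad\text{on }R_q.
\end{equation}

\emph{The linear equation.} Let $B^0$ be the Banach space of collections $(e,(a_q))$ of bounded sections of $\LL$ on $\Gamma_*$ and on the $\Gamma_q$. On $\Gamma_q$ we use the supremum of the coefficients $|b_i|$ if $q\notin H$, and the supremum of $|\sigma^{K-1}a_q|$ if $q\in H$. Let $B^1$ be the space of bounded holomorphic functions on $\bigsqcup R_q$, and define $\delta:B^0\to B^1$ by $\delta(e,(a_q))=(e-a_q)$.

Since $\Gamma$ is a plane curve of degree $\nu$ and $K-1>\nu-3$, we have $H^1(\Gamma,\LL)=0$. So each element of $B^1$ can be written $(e-a_q)$ with $e$ and $a_q$ holomorphic. These are bounded. Indeed $a_q$ is bounded near the inner boundary of $R_q$, hence so is $e$; and $e$ is bounded near the outer boundary, hence so is $a_q$. The $b_i$ are then bounded too, because $\Gamma$ is unramified over $|\sigma|=\varepsilon$. Thus $\delta$ is onto. Its kernel is the finite dimensional space $H^0(\Gamma,\LL)$, so it has a bounded linear right inverse $L$.

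\emph{The nonlinear equation.} Give the series $X=\sum_{j\ge K}X_jt^j$ with coefficients in $B^0$ or $B^1$ the norm $\|X\|_r=\sum\|X_j\|r^j$, and let $L$ act on the coefficients. Put $Y=(c_{\F_q}-c^0)_q$. Equation \eqref{eq} follows from
\[X=L(Y+N(X)),\qquad X=(e,(a_q)).\]
The norm is submultiplicative on scalar series. By the properties of $n$ in Lemma \ref{modify}, $N(0)=0$ and $N$ has Lipschitz constant $O(r+\rho)$ on the ball $\|X\|_r\le\rho$. Moreover $\|Y\|_r\to0$ as $r\to0$. Choosing $\rho$ small and then $r$ small, we obtain a solution by the contraction principle. It depends holomorphically on parameters, and it is zero when $Y=0$.

\emph{The atlas.} On $U_q$ take the unfolding $\F_q^{a_q}$. Cover the rest of $E$ by small open sets of two kinds. Those of the first kind miss $\Gamma$, and on them we take a member $\F_\alpha$ of the family. Those of the second kind are bidiscs which meet $\Gamma$ in a graph contained in $\Gamma_*$. On them we take a member $\F_\alpha$ and add $c^0+e-c_{\F_\alpha}=O(t^K)$ to its first integral $f$.

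All these unfoldings are $K$-close. The overlaps meet $\Gamma$ only inside $\Gamma_*$, where all critical values equal $c^0+e$. By Lemma \ref{vertical} there is a unique vertical isomorphism on each overlap, and it lies in $\D_K$. By uniqueness these isomorphisms satisfy the cocycle condition. They define a germ of foliated manifold $M'$ along $E$.

The normal bundle of $E$ in $M'$ is $\OO(-1)$, so $M'$ is the blow-up of a smooth point. The functions $z_1,z_2$ are defined on $M'$, and $z_3$ is defined modulo $I^{K+1}$. On the blow-up of a smooth point, the sections of $I/I^{K+1}$ are the $K$-jets of functions vanishing at the point. Hence $z_3$ lifts to a holomorphic function $z_3'$ on $M'$. The coordinates $(z_1,z_2,z_3')$ identify $M'$ with $M$, by a map which belongs to $\D_K$ in each chart. The resulting global unfolding realizes the family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, point $(1)$]
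Near a regular point of $\G$, the lift of $\eta$ is annihilated by a field $\partial_t+\cdots$. Straightening this field by an element of $\D_1$, we write the lift as $A\,dx+B\,dy$, with for instance $A\ne0$. The hypothesis on $\eta\wedge d\eta$ says that $\partial_t(B/A)=O(t^{k-1})$. So near each regular point the lift of $\eta$ is $k$-close to an unfolding. These unfoldings and the $\U_m$ form a $k$-family.

Apply Proposition \ref{improve} until the order $K=\max(k,\nu-1)$ is reached, and then Proposition \ref{glue}. The global unfolding obtained is $\D_k$-conjugate to $\U_m$ at each $m$, and is $k$-close to $\eta$. It is therefore defined by a form $\eta+O(|z|^{\nu+k})$.
\end{proof}

Point (2) is a special case of the following statement.

\begin{theorem}\label{unique}
Let $\F,\F'$ be global unfoldings, and suppose that $\F$ satisfies $(H_k)$. If they are $\D_k$-conjugate at every singular point of $\G$, they are conjugate by an element of $\D_k(E)$.
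\end{theorem}

\begin{proof}
The two unfoldings are $k$-close near a singular point, hence everywhere. By Lemma \ref{triv} they are $\D_k$-conjugate at every point. By Proposition \ref{formal} we may assume that they are locally $\D_K$-conjugate, where $K=\max(k,\nu-1)$. We normalize $\F$ at $o$ by applying the same map \eqref{norm} to both, and then normalize $\F'$ by an element of $\D_K(E)$.

\emph{A path from $\F$ to $\F'$.} We define a $K$-family depending holomorphically on a parameter $\lambda$ in a disc $T\supset[0,1]$. Near a regular point, take the first integral $(1-\lambda)f+\lambda f'$, where $f,f'$ extend the same submersion; at $o$ this unfolding is normalized. Near a singular point, write $\F'=\varphi^*\F$ with $\varphi\in\D_K$ and take $(\id+\lambda(\varphi-\id))^*\F$ in local coordinates.

Repeat the construction of Proposition \ref{glue} with the parameter $\lambda$, using
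\[c^0=(1-\lambda)c_\F+\lambda c_{\F'}\]
in place of the Taylor polynomial. We obtain a four dimensional manifold $W\to T$ containing $E\times T$. For $\lambda=0$ and $\lambda=1$ we have $Y=0$, so no correction is made and the gluing maps are the identity. These two fibers are therefore $(M,\F)$ and $(M,\F')$.

In each chart the foliation of the fiber is locally $\psi_\lambda^*\F$, with $\psi_\lambda\in\D_K$ holomorphic in $\lambda$. Pulling back $\F$ by $(p,\lambda)\mapsto\psi_\lambda(p)$ gives a foliation of codimension one on the chart of $W$. At regular points it is defined by the first integrals which extend those of $\G$. Vertical isomorphisms preserve these first integrals. So the local foliations glue to a foliation $\widehat\F$ of $W$, which is locally the product of $\F$ with $T$.

\emph{The path is trivial.} Write again $I$ for the ideal of $E\times T$. Let $\T'$ be the coherent sheaf of fields on $W$ which are tangent to $\widehat\F$, to $E\times T$ and to the fibers of $\lambda$. The local product structures give fields tangent to $\widehat\F$ of the form $\partial_\lambda+\xi_\alpha$, with $\xi_\alpha\in I^K\X$. This form is preserved by the gluing maps, which lie in $\D_K$. The differences of these fields are a cocycle with values in $I^K\T'$.

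Let $\beta$ be the contraction of $E\times T$ onto a curve given by the theorem of Nakano and Fujiki. The ideal $I$ is $\beta$-ample. So, locally on the curve, $R^1\beta_*(I^j\T')=0$ for large $j$, by the theorem of Grauert and Remmert \cite[Chapter IV]{BS}. The quotient $I^j\T'/I^{j+1}\T'$ is the pull-back of $\E(j)$ to $E\times T$. By Lemma \ref{useful} it has no $R^1\beta_*$ for $j\ge K$. Descending induction gives $R^1\beta_*(I^K\T')=0$.

Hence near each $E\times\{\lambda_0\}$ there is a field tangent to $\widehat\F$ which has the form $\partial_\lambda+\xi$, $\xi\in I^K\X$, in every chart. Its flow conjugates the foliations of nearby fibers, by maps lying in $\D_K$ in the charts. Composing finitely many of these maps along $[0,1]$ gives the conjugacy.
\end{proof}

\section{The theorem of Camacho and Lins Neto and its converse}

\begin{proof}[Proof of Theorem \ref{B}, point $(1)$]
Suppose that all singular points are rigid. By Lemma \ref{triv}, every global unfolding is locally $\D_1$-conjugate to the cone. It is globally conjugate to it by Theorem \ref{unique}. This in turn implies that the cone is finitely determined.

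Conversely, let $\Omega$ be a non-trivial unfolding at $m$, and let $\Omega_l$ be its pull-back by $(x,y,t^l)$. It is $l$-close to the cone, and it is not trivial. Otherwise $t^{l-1}C(x,y,t^l)$, and hence $C(x,y,t^l)$, would lie in the ideal generated by $A(x,y,t^l)$ and $B(x,y,t^l)$. Averaging over the $l$-th roots of unity would give $C\in(A,B)$.

For large $l$, apply Theorem \ref{A} with $k=l$ and $\eta=\omega_\nu$, taking $\Omega_l$ at $m$ and the cone at the other singular points. We get a form $\omega_\nu+O(|z|^{\nu+l})$ whose unfolding at $m$ is not trivial. Every diffeomorphism of $(\C^3,0)$ lifts to $M$ and preserves triviality. So this germ is not conjugate to the cone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, point $(2)$]
Suppose that $A_0\,dx+B_0\,dy=\Psi^*\alpha$. For $\mathbf e\in\C^2$ the form $(\Psi+t\mathbf e)^*\alpha$ is an unfolding, with $C|_{t=0}=\alpha(\mathbf e)\circ\Psi$. If all these unfoldings are trivial, the two coefficients of $\alpha$, composed with $\Psi$, lie in $J$. The matrix $D\Psi$ transforms them into $(A_0,B_0)$, which is a minimal system of generators of $J$. So $D\Psi(m)$ is invertible. Thus a ramified pull-back is never rigid, whatever its linear part. A center is a ramified pull-back, by the map $(x,x^2+y^2)$.

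For the converse we follow \cite{CM,CLR}. Let $\Omega$ be a non-trivial unfolding, and suppose first that the linear part at $m$ is not nilpotent. Define $\xi$ by $d\Omega=i_\xi(dx\wedge dy\wedge dt)$. This field is tangent to the unfolding, so it is not transverse to $E$; that is, $d(A_0\,dx+B_0\,dy)$ vanishes at $m$. The linear part is therefore the differential of a nondegenerate quadratic form, and $\{A=B=0\}$ is a smooth reduced curve. Since $C\notin(A,B)$, the form $\Omega$ has at most an isolated zero. By Malgrange's theorem \cite{Mal}, $\Omega=u\,dF$ with $u$ a unit, and $F|_E$ is a Morse first integral of $\G$.

Suppose now that the linear part is $x\,dx$. The non-trivial unfolding $\Omega_3$ also has linear part $x\,dx$. By Loray's theorem \cite{Lo}, it is equal up to a unit to $\widehat\Psi^*\alpha$, for a holomorphic map $\widehat\Psi:(\C^3,0)\to(\C^2,0)$. If $\widehat\Psi|_E$ were invertible, the fibers of $\widehat\Psi$ would trivialize the unfolding. So $m$ is a ramified pull-back.
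\end{proof}

\section{Centers}

Let $m$ be a center. Choose coordinates on $E$ with $f_m=xy$. Together with the linear form $t$ they give a chart of $M$ in which the cone has the first integral $xy$. Every unfolding at $m$ has a unique first integral $f$ extending $xy$. This is clear for a trivial unfolding, and follows otherwise from Malgrange's theorem as above. Let $c(t)$ be the critical value of $f(\cdot,\cdot,t)$.

\begin{lemma}\label{morse}
Every unfolding at $m$ is $\D_1$-conjugate to the one with first integral $xy+c(t)$; it is trivial if and only if $c\equiv0$. Two $k$-close unfoldings are $\D_k$-conjugate if and only if $c'=c\circ\rho$ for some $\rho=t+O(t^{k+1})$.
\end{lemma}

\begin{proof}
Suppose that $f=xy+b(t)+O(t^k)$ for some series $b$. The critical point of $f(\cdot,\cdot,t)$ is $O(t^k)$; translate it to the origin. Then $f-c(t)$ is a quadratic expression in $(x,y)$ whose symmetric matrix is $S_0+O(t^k)$, where $S_0$ is the matrix of $xy$. Call this matrix $S$. The substitution $(S_0^{-1}S)^{1/2}=1+O(t^k)$ reduces $f$ to $xy+c(t)$, by an element of $\D_k$ which preserves $t$.

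For $k=1$ this gives the first assertion. Given two $k$-close unfoldings, reduce the first to $xy+c(t)$, and then the second to $xy+c'(t)$ by an element of $\D_k$. If $c'=c\circ\rho$, the map $(x,y,\rho(t))$ conjugates them. Conversely, a conjugacy in $\D_k$ amounts to replacing $t$ by a function $t+O(t^{k+1})$ in $xy+c(t)$. If $c$ has order $l$, this changes the critical value by $O(t^{l+k})$, so $c'=c\circ\rho$ with $\rho$ as stated. If $c\equiv0$, then $c'\equiv0$.
\end{proof}

In particular the leading monomial $\kappa$ of $c$, with $\kappa=0$ if $c\equiv0$, is a complete invariant under $\D_1$. The next result shows that the bound in point (1) of Theorem \ref{A} cannot be improved.

\begin{proposition}\label{sharp}
Let $\F$ be a global unfolding which is trivial at every point except one center $m$. Then $c_m$ has order at least $\nu-4$.
\end{proposition}

\begin{proof}
Let $k$ be the order of $c_m$, and suppose $k<\nu-4$. Near every point, $\F$ is $\D_1$-conjugate to an unfolding which is $k$-close to the cone. By Proposition \ref{formal}, applied with the cone as reference, we may assume that $\omega=\omega_\nu+\omega_{\nu+k}+\cdots$. The polynomial $P=i_R\omega_{\nu+k}$ has degree $\nu+k+1\le2\nu-4$, and $C=t^{k-1}(P+O(t))$.

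At the singular points other than $m$ we have $C\in(A,B)$, hence $P\in J$. Along the critical curve through $m$, the coefficient $C$ is a unit times $dc_m/dt$, hence $P(m)\ne0$. Multiplying $P$ by a form which does not vanish at $m$, we may assume that it has degree $2\nu-4$.

The singular scheme of $\G$ is the zero scheme of a section of $T_E(\nu-2)$, and $K_E\otimes\det T_E(\nu-2)=\OO(2\nu-4)$. By the residue theorem \cite{GH}, the residues of $P$ at the points of this scheme have sum zero. But exactly one of them is non-zero, a contradiction.
\end{proof}

For the rest of this section, all singular points of $\G$ have non-nilpotent linear part. Unfoldings are then trivial away from the centers, and $J_\F$ is the reduced ideal of the set of centers where $c_m\not\equiv0$. If this set imposes independent conditions on linear forms, $(H_1)$ holds. Theorem \ref{unique} and Lemma \ref{morse} give the first part of the next statement, and Theorem \ref{A} gives the second.

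\begin{proposition}\label{few}
If $\G$ has at most two centers, or three which are not on a line, then the class of a germ in $\MM(\omega_\nu)$ is determined by the monomials $\kappa_m$. For any number of centers, every family of monomials which are zero or of degree at least $\max(1,\nu-4)$ occurs.
\end{proposition}

Point (5) of Theorem \ref{B} follows from Propositions \ref{sharp} and \ref{few}. Put $k_0=2\nu-3$.

\begin{proof}[Proof of Theorem \ref{B}, point $(3)$]
Suppose that no $c_m$ is identically zero, and let $l$ be the largest of their orders ($l=0$ if there is no center). If $\F'\equiv_{k_0+l}\F$, then $c'_m=c_m+O(t^{k_0+l})$. So $c'_m=c_m\circ\rho_m$ with $\rho_m=t+O(t^{k_0+1})$. By Lemmas \ref{triv} and \ref{morse}, the two germs are $\D_{k_0}$-conjugate at all singular points. By Theorem \ref{A} they are conjugate.

Suppose now that $c_m\equiv0$ for some $m$, and let $k$ be large. Apply Theorem \ref{A} to the $(\nu+k-1)$-jet of $\omega$, replacing the first integral $f$ at $m$ by $f+t^k$ and keeping the other unfoldings. The new germ has one more point where it is not trivial. It is therefore not conjugate to $\F$.
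\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, point $(4)$]
Let $\mathcal S$ be the set of global unfoldings which are $k_0$-close to the cone. Let $\mathcal R_0$ be the group of families $(\rho_m)$ with $\rho_m=t+O(t^{k_0+1})$. By Theorem \ref{A} and Lemmas \ref{triv} and \ref{morse}, the map $\F\mapsto(c_m)$ is a bijection from $\mathcal S/\D_{k_0}(E)$ to the families of elements of $t^{k_0}\C\{t\}$ modulo $\mathcal R_0$. Forms of degree $k_0$ separate the centers, by Lemma \ref{van}. Hence every element of $\mathcal R_0$ is induced by a radial map.

Define $v$ by $d\omega_\nu=i_v(dz_1\wedge dz_2\wedge dz_3)$. We have $(\nu+1)\omega_\nu=i_Ri_v(dz_1\wedge dz_2\wedge dz_3)$, so $R$ and $v$ generate the vector fields annihilated by $\omega_\nu$. The field $v$ vanishes on the lines over the centers.

Let $\Phi\in\D_1(E)$ conjugate two elements of $\mathcal S$. Then $\Phi^*\F_0\equiv_{k_0}\F_0$. Removing its leading terms one after another, we see that modulo $\D_{k_0}(E)$ it is a product of flows of homogeneous fields $aR$ and $bv$. The former are radial maps, and the latter fix the lines over the centers pointwise.

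It remains to compute the effect of a radial map or of one of these flows. Such a map $\Phi$ preserves the cone, and hence the function $xy$ near a center. It transforms $xy+c_m(t)$ into $xy+c_m(t\circ\Phi)$. Let $l\ge k_0$ be the order of $c_m$, and let $\rho_m$ be the restriction of $\Phi$ to the line $x=y=0$. The derivatives of $c_m(t\circ\Phi)$ in $x$ and $y$ are $O(t^l)$, so the new critical value is $c_m\circ\rho_m+O(t^{2l})$. The error is absorbed by $\mathcal R_0$. Thus two elements of $\mathcal S$ are conjugate under $\D_1(E)$ exactly when their families $(c_m)$ differ by a radial map.
\end{proof}

\section{Examples}

Let $Q_1=z_1^2-z_2^2$, $Q_2=z_1^2-z_3^2$ and $\omega_3=Q_2\,dQ_1-Q_1\,dQ_2$. This pencil of conics, considered in \cite{CLR}, has four radial points and three centers, which are the coordinate points. Take the germs with first integral
\[\exp(a_1z_1^{k_1})\,\frac{Q_1+a_3z_3^{k_3+2}}{Q_2+a_2z_2^{k_2+2}},\qquad a_i\in\C,\quad k_i\ge1.\]
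At the $i$-th coordinate point, $\kappa$ is a non-zero constant times $a_it^{k_i}$. By Proposition \ref{few}, every germ with initial part $\omega_3$ is conjugate to exactly one of these foliations by a diffeomorphism tangent to the identity.

Next let $\omega_3=(2g\,df-3f\,dg)/L$ define a general plane section of the exceptional foliation of degree two on $\PP^3$, with the notation of \cite[\S13]{CLR}. Here $f$, $g$ and $L$ have degrees $3$, $2$ and $1$. There are six Kupka points and one center, at which $fgL\ne0$. So $\MM(\omega_3)$ consists of the cone and of one copy of $\C^*$ for each $k\geq1$. The forms $\omega_3+kfgL^{k-1}dL$ of \cite{CLR} have the first integrals
\[f^2g^{-3}\exp\Bigl(\frac{k}{k+1}L^{k+1}\Bigr).\]
Their series $c_m$ has order $k+1$. They are therefore finitely determined, as was expected there.

In these examples the germs can be written down because $\G$ is given by a closed form. Theorem \ref{A} needs nothing of the kind. For any $\G$ with a center $m$ and any $k\geq\max(1,\nu-4)$, it gives a germ with local first integral $xy+t^k$ at $m$, so that the singular line of the cone over $m$ disappears.

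\section{Conclusion}

For a dicritical initial part singular in codimension two, the classification of germs on $(\C^3,0)$ is reduced, in every degree, to a finite jet and to the unfoldings of finitely many plane singularities. These unfoldings are known explicitly when the linear parts are not nilpotent, and Theorem \ref{B} gives the resulting moduli. For degenerate singular points we have proved the reduction, but we have not classified the local unfoldings. We end with some open problems.

\begin{enumerate}[$1.$]
\item Describe the rigid singular points with zero linear part.
\item Treat the other half of the problem of \cite{CLR}, where $\omega_\nu$ is not dicritical, and also the initial parts which vanish along a surface.
\item Extend Theorem \ref{A} to $(\C^n,0)$, $n\ge4$. The polar hypersurface is then no longer a curve, and the overlaps cannot avoid the singular set.
\item Decide which of the finitely determined germs of Theorem \ref{B} are conjugate to polynomial ones. A positive answer for a given $\G$ would place its centers inside an algebraic foliation of dimension two on a threefold.
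\end{enumerate}

\end{document}
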